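\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}

\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Convergence of Hessians]{Distance functions and convergence of Hessians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20.}
\keywords{Gromov-Hausdorff convergence, Ricci curvature, Hessian.}

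\begin{abstract}
We give a short proof of Honda's theorem on the $L^2$-weak convergence of Hessians along a possibly collapsing sequence of Riemannian manifolds with Ricci curvature bounded below.
The key step derives the weak convergence of gradients from Bishop's inequality along the geodesics issuing from one point.
We also recover Honda's Bochner-type inequality and his formula for the Laplacian of a noncollapsed limit.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M_i,m_i)$, $i\in\mathbf N$, be pointed complete $n$-dimensional Riemannian manifolds with $\mathrm{Ric}_{M_i}\ge K(n-1)$, and put $\upsilon_i:=\mathrm{vol}/\mathrm{vol}\,B_1(m_i)$.
Suppose that $(M_i,m_i,\upsilon_i)$ converges in the measured Gromov-Hausdorff sense to a space $(M_\infty,m_\infty,\upsilon_\infty)$ with more than one point.
By work of Cheeger and Cheeger-Colding \cite{Ch,CC3}, $M_\infty$ carries a measurable Euclidean tangent bundle, Sobolev spaces $H_{1,p}$ and a Laplacian $\Delta^\upsilon$.
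Honda \cite{H2} defined weakly twice differentiable functions on $M_\infty$ and their Hessians, using an atlas associated with the sequence.
As in \cite{H3}, such an atlas is fixed throughout. Section 2 recalls these notions.

We identify vectors with covectors, write $r_z$ for the distance from $z$, and use the sign $\Delta=-\tr\Hess$.
Tensor fields on different spaces are compared as follows.

\begin{definition}[{\cite[Definition 1.1]{H3}}]
Let $1<p<\infty$, and let $T_i$ $(i\le\infty)$ be tensor fields of order $l\ge0$ on $B_R(m_i)$ with uniformly bounded $L^p$-norms.
\begin{enumerate}
\item[\textbf{(W)}] The convergence of $T_i$ to $T_\infty$ is \textit{$L^p$-weak on $B_R(m_\infty)$} if
\[
\int_{B_t(x_i)}\la T_i,\nabla r_{z^1_i}\otimes\cdots\otimes\nabla r_{z^l_i}\ra\,d\upsilon_i
\]
tends to its value at $i=\infty$ whenever $x_i\to x_\infty$, $z_i^\alpha\to z_\infty^\alpha$ and $B_t(x_\infty)\subset B_R(m_\infty)$.
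\item[\textbf{(S)}] It is \textit{$L^p$-strong} if also $\limsup_i\|T_i\|_{L^p(B_R(m_i))}\le\|T_\infty\|_{L^p(B_R(m_\infty))}$.
\end{enumerate}
\end{definition}

Our purpose is a short proof of the following theorem, which is \cite[Theorem 1.3]{H3} with an explicit exponent $p_1$. Put
\[
N:=\max\{n,3\},\qquad p_1:=\frac{N}{N-1},\qquad 2^*:=\frac{2N}{N-2}.
\]

\begin{theorem}[Honda]\label{main}
Let $f_i\in C^2(B_R(m_i))$ satisfy
\[
\sup_{i<\infty}\left(\|f_i\|_{H_{1,2}(B_R(m_i))}+\|\Delta f_i\|_{L^2(B_R(m_i))}\right)<\infty
\]
and converge $L^2$-weakly on $B_R(m_\infty)$ to $f_\infty\in L^2(B_R(m_\infty))$. Then for every $r<R$:
\begin{enumerate}
\item $f_i$ converges to $f_\infty$ $L^2$-strongly on $B_R(m_\infty)$.
\item $f_\infty$ lies in $\mathcal D^2(\Delta^\upsilon,B_R(m_\infty))$ and in $H_{1,2p_1}(B_r(m_\infty))$.
\item $f_i$ and $\nabla f_i$ converge to $f_\infty$ and $\nabla f_\infty$ $L^{2p_1}$-strongly on $B_r(m_\infty)$.
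\item $|\nabla f_\infty|^2$ lies in $H_{1,p_1}(B_r(m_\infty))$.
\item $\nabla|\nabla f_i|^2$ converges to $\nabla|\nabla f_\infty|^2$ $L^{p_1}$-weakly on $B_r(m_\infty)$.
\item $\Delta f_i$ converges to $\Delta^\upsilon f_\infty$ $L^2$-weakly on $B_R(m_\infty)$.
\item $f_\infty$ is weakly twice differentiable on $B_R(m_\infty)$.
\item $\Hess_{f_\infty}$ is square integrable on $B_r(m_\infty)$.
\item $\Hess_{f_i}$ converges to $\Hess_{f_\infty}$ $L^2$-weakly on $B_r(m_\infty)$.
\end{enumerate}
\end{theorem}

The same argument gives the two applications \cite[Theorems 1.4 and 1.5]{H3}. In both, $f_i$ is as in Theorem \ref{main}.

\begin{corollary}[Honda]\label{bochner}
Suppose that $\Delta f_i$ converges $L^2$-strongly on $B_r(m_\infty)$ for all $r<R$.
Then every Lipschitz function $\varphi\ge0$ with compact support in $B_R(m_\infty)$ satisfies
\begin{align*}
-\frac12\int\la\nabla\varphi,\nabla|\nabla f_\infty|^2\ra\,d\upsilon_\infty
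\ge\int\Big(&\varphi|\Hess_{f_\infty}|^2-\varphi(\Delta^\upsilon f_\infty)^2\\
&+\Delta^\upsilon f_\infty\la\nabla\varphi,\nabla f_\infty\ra+K(n-1)\varphi|\nabla f_\infty|^2\Big)d\upsilon_\infty.
\end{align*}
\end{corollary}

\begin{corollary}[Honda]\label{trace}
Suppose that the limit is noncollapsed, or that $\Hess_{f_i}$ converges $L^2$-strongly on $B_r(m_\infty)$ for all $r<R$.
Then $\Delta^\upsilon f_\infty=-\tr\Hess_{f_\infty}$ a.e.\ on $B_R(m_\infty)$.
In the second case $\Delta f_i$ also converges $L^2$-strongly on each $B_r(m_\infty)$.
\end{corollary}

The main difficulty in Theorem \ref{main} is of first order: a limit of gradients has to be identified with the gradient of the limit.
In \cite{H3} this rests on rectifiability by distance functions, on the convergence and approximation theorems for differentials in \cite{H1}, and on the angles of \cite{H2}.
A theory of $L^p$-convergence of tensor fields is built from these by covering arguments.

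A second route, valid on RCD spaces, starts from the Mosco convergence of Cheeger energies, which Gigli-Mondino-Savar\'e \cite{GMS} proved by optimal transport.
Ambrosio-Stra-Trevisan \cite{AST} and Ambrosio-Honda \cite{AH1,AH2} localized it with the help of the heat flow, and \cite{AH1} deduces the stability of Gigli's Hessian \cite{Gi}.
The two Hessians are compared in \cite{H4}.
Recently Nobili-Renzi-Vitillaro \cite{NRV} proved the lower semicontinuity of the energies more directly, by approximating test plans with piecewise Wasserstein geodesics; see also \cite{ANRV}.
Their argument is the closest in spirit to ours.

We use neither route. It is enough to move mass on the smooth manifolds, and only towards a single point.
For uniformly Lipschitz $w_i\to w_\infty$ and a test function $\psi\ge0$, Bishop's inequality then gives
\[
\limsup_{i\to\infty}\int\psi\la\nabla w_i,\nabla r_{z_i}\ra\,d\upsilon_i\le\int\psi|\nabla w_\infty|\,d\upsilon_\infty .
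\]
Equality holds for $w_i=r_{z_i}$, and the first variation at this equality case is the weak convergence of gradients.
Strongly convergent test functions come for free: they are maxima of distance cones, whose gradients have known length.
About $M_\infty$ we use only volume doubling and the calculus in which Theorem \ref{main} is formulated.

Several ingredients are borrowed.
The perturbation of an equality case is modelled on the comparison of horizontal and vertical derivatives by Ambrosio-Gigli-Savar\'e \cite{AGS}; related variations occur in \cite{AST,AH1}.
That distance functions generate the tangent bundle is known \cite{Ke,H1,AST}, and we reprove the little we need.
Lipschitz truncation is classical \cite{AF} and is also used for compactness in \cite{H3}.
The scheme of Section 4, which combines Bochner's formula, the Sobolev inequality and the Koszul formula, is Honda's.

Section 2 lists the facts that we quote. Section 3 proves the convergence of gradients. Section 4 proves the three results above.

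\section{Preliminaries}

\subsection{Notation and weak convergence.}
As usual we realize all $M_i$, $i\le\infty$, as closed subsets of one proper metric space $(Z,d)$; see \cite[Section 2.1]{AH2}.
Then $m_i\to m_\infty$, $M_i\to M_\infty$ in the local Hausdorff sense, and $\upsilon_i\to\upsilon_\infty$ against $C_c(Z)$.
The space $M_\infty$ is geodesic and locally doubling.
Hence Lebesgue's differentiation theorem holds, and spheres are null sets \cite{Buc}. In particular points are null sets.

A \textit{family} $T=(T_i)_{i\le\infty}$ consists of one function or tensor field on each $M_i$. Bounds on a family include $i=\infty$.
Gradients, integrals and norms $\|\cdot\|_p$ of objects with index $i$ are taken on $(M_i,\upsilon_i)$.
Constants $C$ do not depend on $i$.
The letter $\psi$ denotes a compactly supported Lipschitz function on $Z$.
The letter $\rho$ denotes a \textit{distance family}, that is, $\rho_i=r_{z_i}$ with $z_i\in M_i$ and $z_i\to z_\infty$.

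We write $T_i\wto T_\infty$ if all the integrals
\[
\int\psi\la T_i,\nabla\rho^1_i\otimes\cdots\otimes\nabla\rho^l_i\ra
\]
tend to their values at $i=\infty$. For functions this means $\int\psi T_i\to\int\psi T_\infty$.
We call the family $T$ \textit{strong} if in addition $\|T_i\|_2\to\|T_\infty\|_2<\infty$.

\begin{remark}\label{weak}
Let $h_i$ $(i<\infty)$ be functions bounded in $L^p$, where $1<p<\infty$.
A subsequence of the measures $h_i\upsilon_i$ converges vaguely, and by H\"older's inequality the limit has a density $h_\infty\in L^p(M_\infty)$. Along it, $h_i\wto h_\infty$.

Since spheres are null, H\"older's inequality also makes thin annuli negligible.
So $h_i\wto h_\infty$ implies $1_{B_t(x_i)}h_i\wto1_{B_t(x_\infty)}h_\infty$ whenever $x_i\to x_\infty$.
Thus, for $L^p$-bounded families, $\wto$ implies \textbf{(W)} on every ball.
Conversely \textbf{(W)} implies $\wto$ for the extensions by zero, because integrals over balls identify every subsequential limit.
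\end{remark}

Every convergence that we prove has a prescribed limit. We may therefore pass to subsequences during its proof.

\subsection{Manifolds with a lower Ricci curvature bound.}
Besides Bochner's formula, we use four standard facts on $M_i$, $i<\infty$.
Their constants depend only on $n$, $K$ and the radii and exponents displayed.

\begin{enumerate}
\item[(M1)] \textit{Bishop's inequality.}
Write $d\upsilon_i=J(s,\theta)\,ds\,d\theta$ in polar coordinates about any point, with $J=0$ beyond the cut distance.
Then $J(s+\tau,\theta)\le(1+C\tau)J(s,\theta)$ for $s\ge\delta>0$ and $0\le\tau\le1$, where $C=C(n,K,\delta)$.

\item[(M2)] \textit{The Sobolev inequality on a ball} \cite{MS,HK}.
$\|u\|_{L^{2^*}(B_R(m_i))}\le C\|u\|_{H_{1,2}(B_R(m_i))}$.

\item[(M3)] \textit{The pointwise Poincar\'e inequality.}
For $1<p<\infty$ and $u\in C^1_c(B_R(m_i))$ there is a Borel function $G\ge|u|$, vanishing outside $B_{R+1}(m_i)$, with $\|G\|_p\le C\|u\|_{H_{1,p}}$ and
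\[
|u(x)-u(y)|\le d(x,y)\,(G(x)+G(y))\qquad(x,y\in M_i).
\]
Indeed, by Buser's inequality \cite{Bus} and \cite[Theorem 3.2]{HK} one can take $G=|u|+C\mathcal M|\nabla u|$ on $B_{R+1}(m_i)$, where $\mathcal M$ is the maximal operator over radii at most $4R+4$.

\item[(M4)] \textit{Cutoff functions} \cite[Theorem 6.33]{CC0}.
For $x\in M_i$ and $r<R$ there is $\chi\in C_c^\infty(B_R(x))$ with $0\le\chi\le1$, $\chi=1$ on $B_r(x)$ and $|\nabla\chi|+|\Delta\chi|\le C$.
\end{enumerate}

\subsection{First order calculus on the limit space.}
The references here are \cite{Ch,CC3}.
Almost all of $M_\infty$ is covered by countably many Borel patches $A$ with bi-Lipschitz charts $\phi=(\phi^\alpha):A\to\mathbf R^k$, $k\le n$.
A function is \textit{weakly Lipschitz} if it is Lipschitz on each of countably many Borel sets covering almost all of its domain.
Such a function has a gradient a.e.
The gradient is linear and \textit{local}, that is, $\nabla u=\nabla v$ a.e.\ on $\{u=v\}$.
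The $\nabla\phi^\alpha$ form a basis a.e.\ on $A$.
For Lipschitz $u$,
\[
|\nabla u|(x)=\Lip\,u(x):=\limsup_{y\to x}\frac{|u(x)-u(y)|}{d(x,y)}\qquad\text{for a.e. }x.
\]
In particular $|\nabla r_z|=1$ a.e.

For $U$ open and $1<p<\infty$, the space $H_{1,p}(U)$ consists of weakly Lipschitz functions, contains the compactly supported Lipschitz functions, and is complete in the norm $\|u\|_p+\|\nabla u\|_p$.
A function belongs to it if it does so locally and this norm is finite.
We write $f\in\mathcal D^2(\Delta^\upsilon,U)$ and $\Delta^\upsilon f=h$ if $f\in H_{1,2}(U)$, $h\in L^2(U)$ and $\int\la\nabla f,\nabla\varphi\ra=\int h\varphi$ for all Lipschitz $\varphi$ with compact support in $U$.

\subsection{Second order calculus on the limit space.}\label{second}
That the atlas is \textit{associated with the sequence} means the following \cite[subsection 2.5.7]{H3}.
Each patch $A$ lies in a ball $B_t(x_\infty)$, and each $\phi^\alpha$ is the restriction to $A$ of a pointwise limit of uniformly Lipschitz functions $\phi^\alpha_i\in C^2(B_t(x_i))$, where $x_i\to x_\infty$ and $\sup_i\|\Delta\phi_i^\alpha\|_{L^2(B_t(x_i))}<\infty$.
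The harmonic charts of \cite{CC3} give such an atlas along a subsequence.

A weakly Lipschitz function $f$ is \textit{weakly twice differentiable} if the coefficients of $\nabla f$ in the bases $(\nabla\phi^\alpha)$ are weakly Lipschitz.
The coefficients of the metric and the Jacobians of the transition maps are weakly Lipschitz; our proof will show this again.
On any such atlas the usual formulas define a metric, torsion free connection, and $\Hess_f:=\nabla df$ is symmetric a.e.\ \cite[Section 3]{H2}.
Consequently the Koszul formula
\begin{equation}\label{koszul}
2\,\Hess_f(\nabla a,\nabla b)=\la\nabla a,\nabla\la\nabla f,\nabla b\ra\ra+\la\nabla b,\nabla\la\nabla f,\nabla a\ra\ra-\la\nabla f,\nabla\la\nabla a,\nabla b\ra\ra
\end{equation}
holds a.e.\ for weakly twice differentiable $f,a,b$. It is a pointwise identity and says nothing about integrability.

\section{$L^p$-convergence of gradients}

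\subsection{Lipschitz functions.}
The following is the key step.

\begin{proposition}\label{lip}
If uniformly Lipschitz functions $u_i$ on $Z$ converge locally uniformly to $u_\infty$, then $\nabla u_i\wto\nabla u_\infty$.
\end{proposition}

\begin{proof}
Fix $\rho_i=r_{z_i}$ and $\psi$.
The functions $\la\nabla u_i,\nabla\rho_i\ra$ are uniformly bounded and $\{z_\infty\}$ is null.
So we may assume that $\psi\ge0$ and that $2\delta\le\rho_i\le\Lambda$ on $\supp\psi$, for some $0<\delta<1$ and $\Lambda<\infty$.
For an $L$-Lipschitz function $w$ on $M_i$ put
\[
D_tw(x):=\frac1t\max\{w(x)-w(y);\ y\in M_i,\ d(x,y)\le t\}\in[0,L].
\]
We claim that for $i<\infty$ and $0<t<\delta$,
\begin{equation}\label{quotient}
\int_{M_i}\psi\la\nabla w,\nabla\rho_i\ra\le\int_{M_i}\psi\,D_tw+CLt.
\end{equation}

Along a unit speed geodesic $\gamma(s)=\exp_{z_i}(s\theta)$, $s\ge0$, put $\omega(s):=\psi(\gamma(s))J(s,\theta)$ and $v:=(w\circ\gamma)'$.
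The function $\omega$ vanishes outside $[2\delta,\Lambda]$. Since $\psi$ is Lipschitz, (M1) gives
\[
\omega(s+\tau)\le\omega(s)+C\tau J(s,\theta)1_{[\delta,\Lambda]}(s)\qquad(s\ge0,\ 0\le\tau\le\delta).
\]
Multiply by $L-v(s)\in[0,2L]$ and integrate in $s$. As $\int\omega(s+\tau)\,ds=\int\omega(s)\,ds$, we obtain
\[
\int\omega(s)v(s)\,ds\le\int\omega(s)v(s-\tau)\,ds+CL\tau\int_0^\Lambda J(s,\theta)\,ds.
\]
The mean of $v(s-\tau)$ over $\tau\in(0,t)$ is $\big(w(\gamma(s))-w(\gamma(s-t))\big)/t\le D_tw(\gamma(s))$.
Averaging in $\tau$ and integrating in $\theta$ proves \eqref{quotient}, because $\upsilon_i(B_\Lambda(z_i))$ is bounded.

Now let uniformly Lipschitz functions $w_i$ converge locally uniformly on $Z$ to $w_\infty$.
Closed balls in geodesic spaces converge with their centers, so $D_tw_i(x_i)\to D_tw_\infty(x_\infty)$ whenever $x_i\to x_\infty$.
Hence $\int\psi D_tw_i\to\int\psi D_tw_\infty$.
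Moreover $\limsup_{t\to0}D_tw_\infty\le\Lip\,w_\infty$.
Letting $i\to\infty$ and then $t\to0$ in \eqref{quotient}, we get from Fatou's lemma
\[
\limsup_{i\to\infty}\int\psi\la\nabla w_i,\nabla\rho_i\ra\le\int\psi|\nabla w_\infty|\le\int\psi\,\frac{1+|\nabla w_\infty|^2}{2}.
\]
Take $w_i=\rho_i+\epsilon u_i$ with $\epsilon>0$.
Since $|\nabla\rho_i|=1$ a.e.\ for all $i\le\infty$, the terms of order zero in $\epsilon$ cancel. After division by $\epsilon$,
\[
\limsup_{i\to\infty}\int\psi\la\nabla u_i,\nabla\rho_i\ra\le\int\psi\la\nabla u_\infty,\nabla\rho_\infty\ra+\frac\epsilon2\int\psi|\nabla u_\infty|^2 .
\]
Let $\epsilon\to0$, and apply the result to both $u_i$ and $-u_i$.
\end{proof}

\subsection{Vector fields.}
Let $\varphi\ge0$ be a nonzero Lipschitz function on $M_\infty$ with compact support, and let $L$ exceed its Lipschitz constant.
Choose a dense sequence $(z^l_\infty)_l$ in $\{\varphi>0\}$ and points $z^l_i\in M_i$ with $z_i^l\to z_\infty^l$.
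The \textit{cone approximations} of $\varphi$ are the $L$-Lipschitz functions
\[
c^j_i:=\max_{l\le j}\left(\varphi(z^l_\infty)-L\,r_{z^l_i}\right)_+\qquad(j\in\mathbf N,\ i\le\infty).
\]
For fixed $j$ they converge uniformly on $Z$ to $c^j_\infty$.

\begin{proposition}\label{cone}
For every $j$ the family $\nabla c^j$ is strong.
As $j\to\infty$, $c^j_\infty\to\varphi$ uniformly on $M_\infty$, and $\nabla c_\infty^j\to\nabla\varphi$ weakly in $L^2$ and weakly$^*$ in $L^\infty$.
\end{proposition}

\begin{proof}
By locality, $|\nabla c^j_i|$ equals $L$ a.e.\ on the union of the $j$ balls with centers $z^l_i$ and radii $\varphi(z^l_\infty)/L$, and vanishes a.e.\ elsewhere.
The measures of these unions converge, since spheres are null. With Proposition \ref{lip} this proves the first assertion.

On $M_\infty$ we have $0\le c^j_\infty\le\varphi$, and $c^j_\infty=\varphi$ at $z^1_\infty,\dots,z^j_\infty$. This gives the uniform convergence.
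The gradients are uniformly bounded and vanish outside $\supp\varphi$.
The graph of $\nabla$ is closed in $L^2\times L^2$, hence weakly closed, so their only weak cluster point is $\nabla\varphi$.
\end{proof}

\begin{proposition}\label{pair}
Let $S$ and $T$ be $L^2$-bounded families, both of functions or both of vector fields.
If $T_i\wto T_\infty$, then $\|T_\infty\|_2\le\liminf_i\|T_i\|_2$.
If moreover $S$ is strong, then $\la S_i,T_i\ra\wto\la S_\infty,T_\infty\ra$.
\end{proposition}

\begin{proof}
In the case of vector fields, let $V$ range over the finite sums of families $\psi\nabla\rho$.
Proposition \ref{lip}, applied to distance families, gives $\|V_i\|_2\to\|V_\infty\|_2$.

The fields $V_\infty$ are dense in $L^2$.
Indeed, if $Y\in L^2$ is orthogonal to all of them, then $\la Y,\nabla r_z\ra=0$ a.e.\ for each $z$.
By locality $\la Y,\nabla c^j_\infty\ra=0$ a.e.\ for all cone approximations, and so $\la Y,\nabla\varphi\ra=0$ a.e.\ by Proposition \ref{cone}.
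On bounded subsets of a patch, each coordinate is a difference of two such functions $\varphi$. Hence $Y=0$.

Now $\int\la T_\infty,V_\infty\ra=\lim_i\int\la T_i,V_i\ra\le\|V_\infty\|_2\liminf_i\|T_i\|_2$, which proves the first assertion.
If $S$ is strong, expanding the square shows $\|S_i-V_i\|_2\to\|S_\infty-V_\infty\|_2$, and this limit can be made arbitrarily small.
Since $\int\psi\la V_i,T_i\ra\to\int\psi\la V_\infty,T_\infty\ra$ by definition, the Cauchy-Schwarz inequality gives the second assertion.
For functions, argue in the same way with $V=\psi$.
\end{proof}

\subsection{Sobolev functions.}
Lipschitz truncation extends Proposition \ref{lip} to unbounded gradients.

\begin{proposition}\label{sob}
Let $1<p<\infty$. Let $u_i\in C^1(M_i)$ $(i<\infty)$ be supported in a common bounded subset of $Z$ and bounded in $H_{1,p}$. Suppose that $u_i\wto u_\infty\in L^1_{\mathrm{loc}}(M_\infty)$. Then:
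\begin{enumerate}
\item[(a)] $u_\infty$ is a limit in $H_{1,p}(M_\infty)$ of compactly supported Lipschitz functions.
\item[(b)] If the $u_i$ are bounded in $L^q$ and $1<s<q<\infty$, then they converge to $u_\infty$ $L^s$-strongly on every ball.
\item[(c)] $\la\nabla u_i,Y_i\ra\wto\la\nabla u_\infty,Y_\infty\ra$ for every strong, $L^\infty$-bounded family $Y$ of vector fields. In particular $\nabla u_i\wto\nabla u_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G_i$ be given by (M3).
For $j\ge0$, McShane's extension gives a $2^{j+1}$-Lipschitz function $u^j_i$ on $Z$ with $|u^j_i|\le2^j$ and $u_i^j=u_i$ on $\{G_i\le2^j\}$.
Its support in $M_i$ is bounded uniformly in $i$ and $j$.
By locality and the inequalities of H\"older and Chebyshev,
\begin{equation}\label{trunc}
\|u_i-u^j_i\|_1+\|\nabla u_i-\nabla u_i^j\|_1\le\int_{\{G_i>2^j\}}\left(|\nabla u_i|+4G_i\right)\le C\,2^{-j(p-1)}\qquad(i<\infty).
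\end{equation}
Along a subsequence, $u^j_i\to u^j_\infty$ locally uniformly on $Z$ for every $j$.

Let $E_j\subset Z$ be the open set $\{u_\infty^j\ne u_\infty^{j+1}\}$.
On a compact subset of $E_j$ we have $u_i^j\neq u_i^{j+1}$ for large $i$, and hence $G_i>2^j$ at its points in $M_i$.
Therefore $\upsilon_\infty(E_j)\le\liminf_i\upsilon_i(\{G_i>2^j\})$, and Fatou's lemma gives
\[
\sum_j2^{jp}\upsilon_\infty(E_j)\le\liminf_{i\to\infty}\sum_j2^{jp}\upsilon_i(\{G_i>2^j\})\le2\sup_i\|G_i\|_p^p<\infty.
\]
Thus $\sum_j2^j1_{E_j}\in L^p(M_\infty)$, since its $p$-th power is at most $2^p\sum_j2^{jp}1_{E_j}$. By locality,
\[
|u_\infty^{j+1}-u_\infty^j|+|\nabla u_\infty^{j+1}-\nabla u_\infty^j|\le9\cdot2^j1_{E_j}\qquad\text{a.e.}
\]
So $u^j_\infty$ converges in $H_{1,p}(M_\infty)$ to some $u$, by dominated convergence.
By \eqref{trunc} we have $u_i\wto u$, whence $u=u_\infty$.
This proves (a). It also shows that the left side of \eqref{trunc} tends to $0$ as $j\to\infty$, uniformly in $i\le\infty$.

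By Propositions \ref{lip} and \ref{pair}, the first assertion of (c) holds for each family $u^j$. By the uniform approximation it holds for $(u_i)$. The second assertion is the case $Y=\psi\nabla\rho$.

The same approximation gives $F(u_i)\wto F(u_\infty)$ for every Lipschitz $F:\mathbf R\to\mathbf R$.
In (b) we have $u_\infty\in L^q$ by Remark \ref{weak}.
For $F(t)=\min\{|t|^s,\lambda\}$, the $L^1$-distance between $F(u_i)$ and $|u_i|^s$ is at most $C\lambda^{1-q/s}$ for all $i\le\infty$.
Hence $|u_i|^s\wto|u_\infty|^s$. This family is bounded in $L^{q/s}$, so its integrals over balls converge by Remark \ref{weak}.
\end{proof}

\section{Applications}

\subsection{Convergence of Hessians.}
We first treat compactly supported functions.
Call a family $f$ \textit{admissible} if the $f_i$ $(i<\infty)$ are $C^2$, are supported in a common bounded subset of $Z$, and satisfy
\[
\sup_{i<\infty}\left(\|f_i\|_{H_{1,2}}+\|\Delta f_i\|_2\right)<\infty,\qquad f_i\wto f_\infty\in L^2(M_\infty).
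\]
Let $\mathcal L$ be the class of admissible families $a$ for which $\nabla a$ is $L^\infty$-bounded.

\begin{proposition}\label{global}
An admissible family $f$ satisfies conclusions {\rm(1)--(9)} of Theorem \ref{main} for all radii.
\end{proposition}

\begin{proof}
\textit{Step 1: bounds.}
Let $i<\infty$ and $H_i:=\Hess_{f_i}$. The integrated Bochner formula, which extends to $C^2_c$ by smoothing, gives
\[
\|H_i\|_2^2\le\|\Delta f_i\|_2^2-K(n-1)\|\nabla f_i\|_2^2\le C.
\]
Since $|\nabla|\nabla f_i||\le|H_i|$, (M2) bounds $f_i$ and $|\nabla f_i|$ in $L^{2^*}$.
For admissible $a$ and $b$ we have
\[
|\nabla\la\nabla a_i,\nabla b_i\ra|\le|\Hess_{a_i}||\nabla b_i|+|\nabla a_i||\Hess_{b_i}|.
\]
Note that $1/2+1/2^*=1/p_1$ and $p_1<2^*/2$.
Hence $\la\nabla a_i,\nabla b_i\ra$ is bounded in $H_{1,p_1}$ and in $L^{2^*/2}$.
If $a,b\in\mathcal L$, it is bounded in $H_{1,2}$ and in $L^\infty$.

\textit{Step 2: Laplacians and energies.}
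By Proposition \ref{sob}, $f_\infty\in H_{1,2}\cap H_{1,2p_1}$, $\nabla f_i\wto\nabla f_\infty$, and $f_i$ converges strongly in $L^2$ and in $L^{2p_1}$.
Let $h\in L^2$ be a weak limit of a subsequence of $\Delta f_i$.
For the cone approximations of a function $\varphi$ we have
\[
\int\la\nabla f_i,\nabla c^j_i\ra=\int c^j_i\,\Delta f_i .
\]
Let $i\to\infty$ and then $j\to\infty$. Propositions \ref{cone} and \ref{pair} give $\int\la\nabla f_\infty,\nabla\varphi\ra=\int h\varphi$.
By linearity this holds for every compactly supported Lipschitz $\varphi$.
So $h=\Delta^\upsilon f_\infty$, and $\Delta f_i\wto\Delta^\upsilon f_\infty$.
By Proposition \ref{sob}(a) the identity also holds for $\varphi=f_\infty$. Hence, by Proposition \ref{pair},
\[
\|\nabla f_i\|_2^2=\int f_i\,\Delta f_i\longrightarrow\int f_\infty\,\Delta^\upsilon f_\infty=\|\nabla f_\infty\|_2^2 .
\]
We have proved (1), (2) and (6), and that the gradient of every admissible family is strong.

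\textit{Step 3: inner products.}
For admissible $a$ and $b$, Step 2 and Proposition \ref{pair} give $\la\nabla a_i,\nabla b_i\ra\wto\la\nabla a_\infty,\nabla b_\infty\ra$.
By Step 1, Proposition \ref{sob} applies to this family with $p=p_1$, and with $p=2$ if $a,b\in\mathcal L$.

Take $a=b=f$. Parts (a) and (c) give (4) and (5).
Part (b) with $s=p_1$ shows that the $L^{2p_1}$-norms of $\nabla f_i$ on balls converge, which completes (3).

\textit{Step 4: charts.}
Replace each patch $A\subset B_t(x_\infty)$ of subsection \ref{second} by the sets $A\cap B_{t'}(x_\infty)$ with $t'<t$ rational, and multiply the $\phi^\alpha_i$ by the corresponding cutoffs (M4).
After passing to a diagonal subsequence by the Arzel\`a-Ascoli theorem, every coordinate is the restriction of $a_\infty$ for some $a\in\mathcal L$.

By Step 3 the functions $\la\nabla\phi^\alpha,\nabla\phi^\beta\ra$ and $\la\nabla f_\infty,\nabla\phi^\beta\ra$ are restrictions of Sobolev functions, so they are weakly Lipschitz.
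By Cramer's rule, so are the coefficients of the metric and those of $\nabla f_\infty$ in the basis $(\nabla\phi^\alpha)$.
This proves (7). It applies in particular to the members of $\mathcal L$, and hence to the transition maps.

From now on $V$ denotes a finite sum of families $\psi\nabla a$, and $P$ a finite sum of families $\psi\nabla a\otimes\nabla b$, with $a,b\in\mathcal L$.
A field orthogonal in $L^2$ to all $V_\infty$, or to all $P_\infty$, has zero components in every chart.
So the $V_\infty$ and the $P_\infty$ are dense in the respective $L^2$-spaces.

\textit{Step 5: Hessians.}
Put $H_\infty:=\Hess_{f_\infty}$, and write \eqref{koszul} on each $M_i$, $i\le\infty$, with $a,b\in\mathcal L$.
By Steps 2 and 3, each term on the right is integrable and converges in the sense of $\wto$.
For the first two terms this is Proposition \ref{sob}(c), with $Y=\nabla a$ and $Y=\nabla b$.
For the third it is Proposition \ref{pair}, with $S=\nabla f$ and $T=\nabla\la\nabla a,\nabla b\ra$.
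Moreover, for $a,b\in\mathcal L$ the families $\la\nabla a,\nabla b\ra$ are strong by Proposition \ref{sob}(b), so products of two of them converge by Proposition \ref{pair}.
Therefore, for every $P$,
\begin{equation}\label{test}
\la H_i,P_i\ra\wto\la H_\infty,P_\infty\ra,\qquad|P_i|^2\wto|P_\infty|^2 .
\end{equation}
With Step 1 this gives $|\int\la H_\infty,P_\infty\ra|\le C\|P_\infty\|_2$.
By the Riesz theorem the functional $P_\infty\mapsto\int\la H_\infty,P_\infty\ra$ is represented by an $L^2$-tensor field.
Varying $\psi$, we see that this field has the same components as $H_\infty$ in every chart. This proves (8).

For (9) we have to test $H_i$ against $Y_i\otimes Y_i'$, where $Y=\psi\nabla\rho$ and $Y'=\psi'\nabla\rho'$.
By Proposition \ref{pair}, $\|Y_i-V_i\|_2\to\|Y_\infty-V_\infty\|_2$ for every $V$, and likewise for $Y'$. Also
\[
\|Y_i\otimes Y'_i-V_i\otimes V'_i\|_2\le\|Y_i-V_i\|_2\,\|Y'_i\|_\infty+\|V_i\|_\infty\,\|Y'_i-V'_i\|_2 .
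\]
Choosing first $V$ and then $V'$, we make the right side arbitrarily small for all large $i\le\infty$.
The family $H$ is $L^2$-bounded, so \eqref{test} for $P=V\otimes V'$ gives $H_i\wto H_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $r<R$, and let $\chi_i$ be the cutoffs (M4) centered at $m_i$.
The functions $\tilde f_i:=\chi_if_i$ are bounded in $H_{1,2}$, and
\[
\Delta\tilde f_i=\chi_i\Delta f_i-2\la\nabla\chi_i,\nabla f_i\ra+f_i\Delta\chi_i
\]
is bounded in $L^2$.
By Remark \ref{weak}, along a subsequence they form an admissible family with $\tilde f_\infty=f_\infty$ on $B_r(m_\infty)$.
Proposition \ref{global} and locality give all nine conclusions on $B_r(m_\infty)$.
Since $r$ is arbitrary, (7) follows as well. It remains to extend (1), (6) and the first part of (2) to $B_R(m_\infty)$.

By (M2) and H\"older's inequality,
\[
\limsup_{i\to\infty}\int_{B_R(m_i)\setminus B_r(m_i)}f_i^2\le C\,\upsilon_\infty\big(B_R(m_\infty)\setminus B_r(m_\infty)\big)^{2/N}
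\]
with $C$ independent of $r$. Letting $r\to R$ gives (1).

Proposition \ref{pair}, applied to $1_{B_r(m_i)}\nabla f_i$, bounds $\|\nabla f_\infty\|_{L^2(B_r(m_\infty))}$ independently of $r$.
Hence $f_\infty\in H_{1,2}(B_R(m_\infty))$.

Finally let $h\in L^2(B_R(m_\infty))$ be a weak limit of a subsequence of $\Delta f_i$.
It equals $\Delta^\upsilon f_\infty$ on each $B_r(m_\infty)$, and every compact subset of $B_R(m_\infty)$ lies in such a ball.
Thus $f_\infty\in\mathcal D^2(\Delta^\upsilon,B_R(m_\infty))$ with $\Delta^\upsilon f_\infty=h$. This completes (2) and (6).
\end{proof}

\begin{remark}
For $n\ge3$ the exponent $p_1$ cannot be increased in (5).
On $\mathbf R^n$ take $f_i(x)=i^{n/2-2}f(ix)$ with $0\neq f\in C_c^\infty(B_R(0))$.
The hypotheses hold with $f_\infty=0$, while $\|\nabla|\nabla f_i|^2\|_p$ is a positive multiple of $i^{\,n-1-n/p}$.
\end{remark}

\subsection{The Bochner-type inequality.}
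Both corollaries can be checked on a ball $B_r(m_\infty)$ with $r<R$.
So we replace $f$ by the admissible family $\tilde f$ above, and keep the notation $H$ and $P$.

\begin{proof}[Proof of Corollary \ref{bochner}]
Choose $r$ with $\supp\varphi\subset B_r(m_\infty)$, and let $c^j$ be the cone approximations of $\varphi$.
For fixed $j$ and large $i$, the support of $c^j_i$ in $M_i$ lies in $B_r(m_i)$.
By Bochner's formula and smoothing, the asserted inequality holds on $M_i$ for $f_i$ and $c^j_i$.

Let $i\to\infty$. The left side converges by Proposition \ref{sob}(c) with $Y=\nabla c^j$.
The last three terms on the right converge by Proposition \ref{pair}, since $\nabla f_i$, $\nabla c^j_i$ and $1_{B_r(m_i)}\Delta f_i$ form strong families.
For the remaining term, \eqref{test} and $|H_i|^2\ge2\la H_i,P_i\ra-|P_i|^2$ give
\[
\liminf_{i\to\infty}\int c^j_i|H_i|^2\ge\sup_P\int c^j_\infty\left(2\la H_\infty,P_\infty\ra-|P_\infty|^2\right)=\int c^j_\infty|H_\infty|^2 .
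\]
So the inequality holds for $f_\infty$ and $c^j_\infty$. Now let $j\to\infty$ and use Proposition \ref{cone}.
\end{proof}

\subsection{The trace of the Hessian.}

\begin{proof}[Proof of Corollary \ref{trace}]
By (6), the identity follows once $\tr H_i$ converges weakly to $\tr H_\infty$ on each $B_r(m_\infty)$.
As in Step 5, $\tr P_i\wto\tr P_\infty$ and $(\tr P_i)^2\wto(\tr P_\infty)^2$ for every $P$.

If the limit is noncollapsed, its tangent spaces have dimension $n$ a.e.\ \cite{CC1,CC3}.
The Riemannian metrics $g_i$ then satisfy $|g_i|^2=n$ for all $i\le\infty$.
Since $\la g_i,P_i\ra=\tr P_i$, expanding the square gives $\|\psi g_i-P_i\|_2\to\|\psi g_\infty-P_\infty\|_2$.
This limit can be made arbitrarily small, so \eqref{test} yields $\int\psi\tr H_i\to\int\psi\tr H_\infty$.

If $H_i$ converges $L^2$-strongly on $B_r(m_\infty)$, then \eqref{test} and Remark \ref{weak} give
\[
\|H_i-P_i\|_{L^2(B_r(m_i))}\to\|H_\infty-P_\infty\|_{L^2(B_r(m_\infty))}.
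\]
Again the limit can be made arbitrarily small.
Since $|\tr H_i-\tr P_i|\le\sqrt n\,|H_i-P_i|$, the $L^2$-strong convergence of $\tr P_i$ on $B_r(m_\infty)$ passes to $\tr H_i$.
\end{proof}

\end{document}
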